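\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{remark}{REMARK}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE\bf Sharp Homogenization Rate for the Stokes System\\[2mm] in Lipschitz Domains}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
This work concerns the homogenization error for the Stokes system with a bounded measurable,
symmetric, $\e$-periodic viscosity in an arbitrary bounded Lipschitz domain of $\R^d$. For forces
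in $L^{2d/(d+1)}$ and boundary velocities in $H^1(\partial\Omega)$, we show that the error is
$O(\e)$, in $L^{2d/(d-1)}$ for the velocity and in the dual of $W^{1,2d/(d+1)}$ for the pressure.
The previous estimate in this setting was $O(\e|\ln\e|)$, for the velocity in $L^2$ and forces in
$L^2$. The term responsible for the logarithm turns out to be an odd singular integral on the
boundary, and is therefore bounded. For every non-constant scalar viscosity the rate for the velocity is attained,
and neither Lebesgue exponent can be improved on its own. The proof also removes the logarithm from the
$L^2$ estimate of Kenig, Lin and Shen for elliptic systems with Dirichlet data.
\end{abstract}

\section{Introduction and Main Result}\label{sec1}

A fine mixture of incompressible fluids in slow motion obeys Stokes equations whose viscosity
oscillates on a small scale $\e$. Written with the strain tensor, the same equations describe a
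composite of incompressible elastic phases. When the oscillations are periodic, both media can be
replaced by homogeneous ones as $\e\to0$. Our subject is the error made in this replacement, when
the phases are arranged with no regularity and the container may have edges and corners.

Let us set up a model which covers the two situations. Let $d\ge2$, let $Y=\,]0,1[^d$, and identify
$Y$-periodic functions with functions on the torus $\T^d$. For such a function $b$ we write
$\langle b\rangle$ for its mean and $b^\e(x)=b(x/\e)$. Repeated indices are summed,
$(\nabla u)_{k\alpha}=\partial_\alpha u_k$, the divergence of a matrix is taken row by row, and
$\sym\Xi=\frac12(\Xi+\Xi^t)$. The viscosity $A(y)$ is a linear map on real $d\times d$ matrices,
measurable and periodic in $y$, such that, for some $0<\mu_0\le\mu_1$,
\begin{equation}\label{H}
A(y)\Xi:\Theta=\Xi:A(y)\Theta,\qquad |A(y)\Xi|\le\mu_1|\Xi|,\qquad
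A(y)\Xi:\Xi\ge\mu_0|\sym\Xi|^2 .
\end{equation}
The fluid and the elastic models of Allaire, Ghosh and Vanninathan \cite{AGV} are respectively
\begin{equation}\label{models}
A(y)\Xi=\mu(y)\,\Xi\qquad\mbox{and}\qquad A(y)\Xi=\mu(y)\sym\Xi,\qquad \mu_0\le\mu(y)\le\mu_1 .
\end{equation}
In a bounded connected Lipschitz domain $\Omega\subset\R^d$, with outer normal $\nu$ and surface
measure $d\sigma$, the velocity $u^\e$ and the pressure $p^\e$ solve
\begin{equation}\label{Se}
\left.\begin{array}{rcll}
-\dive(A^\e\nabla u^\e)+\nabla p^\e&=&f&\mbox{in }\Omega,\\[1mm]
\dive u^\e&=&\kappa&\mbox{in }\Omega,\\[1mm]
u^\e&=&g&\mbox{on }\partial\Omega,
\end{array}\right\}
\end{equation}
with $\int_\Omega p^\e=0$. The data always satisfy
$\int_\Omega\kappa=\int_{\partial\Omega}g\cdot\nu\,d\sigma$. The case considered in \cite{AGV} is
$\kappa=0$, $g=0$. Korn's inequality $\|\nabla v\|_{L^2}^2\le2\|\sym\nabla v\|_{L^2}^2$ for
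$v\in H^1_0$ and the inf-sup condition \cite{GR} give a unique weak solution, with
\begin{equation}\label{energy}
\|u^\e\|_{H^1(\Omega)}+\|p^\e\|_{L^2(\Omega)}\le
C\big(\|f\|_{H^{-1}(\Omega)}+\|\kappa\|_{L^2(\Omega)}+\|g\|_{H^{1/2}(\partial\Omega)}\big).
\end{equation}
Throughout, $0<\e\le1$, and the constants $C,c>0$ depend only on $d,\mu_0,\mu_1$ and $\Omega$.

For each matrix $\Xi$, let $(\chi\Xi,\Pi\Xi)\in H^1(\T^d)^d\times L^2(\T^d)$ be the solution with
mean zero of the cell problem
\begin{equation}\label{cell}
\left.\begin{array}{rcll}
-\dive\big(A(\Xi+\nabla\chi\Xi)\big)+\nabla\Pi\Xi&=&0&\mbox{in }\T^d,\\[1mm]
\dive\chi\Xi&=&0&\mbox{in }\T^d.
\end{array}\right\}
\end{equation}
Thus $\chi(y)$ and $\Pi(y)$ are linear maps acting on $\Xi$, and
$\|\chi\|_{H^1(Y)}+\|\Pi\|_{L^2(Y)}\le C$. With $N(y)\Xi=\Xi+\nabla\chi(y)\Xi$, the
\emph{homogenized tensor} is
\begin{equation}\label{Astar}
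A^*=\langle AN\rangle,\qquad\mbox{equivalently}\qquad
A^*\Xi:\Theta=\langle AN\Xi:N\Theta\rangle .
\end{equation}
It satisfies \eqref{H}: the lower bound follows from Jensen's inequality, and the upper bound from
the minimizing property of $\chi\Xi$. The homogenized flow $(u,p)$ is the solution, with
$\int_\Omega p=0$, of
\begin{equation}\label{S0}
\left.\begin{array}{rcll}
-\dive(A^*\nabla u)+\nabla p&=&f&\mbox{in }\Omega,\\[1mm]
\dive u&=&\kappa&\mbox{in }\Omega,\\[1mm]
u&=&g&\mbox{on }\partial\Omega.
\end{array}\right\}
\end{equation}
It is classical \cite{BLP} that $(u^\e,p^\e)\rightharpoonup(u,p)$ weakly in $H^1\times L^2$. This is
Theorem 1.1 of \cite{AGV}, where it is derived by means of Bloch waves in smooth domains, without a
rate. To state our result, we fix the conjugate exponents
\[
q=\frac{2d}{d-1},\qquad q'=\frac{2d}{d+1},
\]
and we measure the data by
\begin{equation}\label{Lambda}
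\Lambda=\|f\|_{L^{q'}(\Omega)}+\|\kappa\|_{W^{1,q'}(\Omega)}+\|g\|_{H^1(\partial\Omega)} .
\end{equation}
By the Sobolev embeddings, the right hand side of \eqref{energy} is at most $C\Lambda$.

\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded connected Lipschitz domain, let $A$ satisfy \eqref{H}, and let
$\Lambda<\infty$. Then
\begin{equation}\label{main}
\|u^\e-u\|_{L^q(\Omega)}+\|p^\e-p\|_{(W^{1,q'}(\Omega))'}\le C\,\e\,\Lambda .
\end{equation}
In particular,
\[
\|u^\e-u\|_{L^2(\Omega)}+\|p^\e-p\|_{H^{-1}(\Omega)}\le
C\e\big(\|f\|_{L^2(\Omega)}+\|\kappa\|_{H^1(\Omega)}+\|g\|_{H^1(\partial\Omega)}\big).
\]
\end{theorem}

For the two physical models, the velocity estimate is optimal in every domain and for every
genuine mixture.

\begin{theorem}\label{thm2}
Let $A$ be one of the tensors \eqref{models}, with $\mu$ not a.e.\ constant, and let $\kappa=0$,
$g=0$.
\begin{enumerate}
\item[(i)] If $f\in L^{q'}(\Omega)^d$ is not a gradient, then
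$\liminf_{\e\to0}\e^{-1}\|u^\e-u\|_{L^1(\Omega)}>0$. Hence the error is exactly of order $\e$ in
$L^r(\Omega)$ for all $1\le r\le q$.
\item[(ii)] Let $1\le r,s\le\infty$. If there is a constant $C_0$ such that
$\|u^\e-u\|_{L^r(\Omega)}\le C_0\e\|f\|_{L^s(\Omega)}$ for all $f\in C_c^\infty(\Omega)^d$ and all
$\e$, then $\frac1s-\frac1r\le\frac1d=\frac1{q'}-\frac1q$.
\end{enumerate}
\end{theorem}

We also treat systems without the incompressibility constraint. There the pressure and the
divergence condition are deleted from \eqref{Se}, \eqref{cell} and \eqref{S0}.

\begin{theorem}\label{thm3}
Let $A(y)$ be a measurable periodic symmetric map on $m\times d$ matrices with
$\mu_0|\Xi|^2\le A(y)\Xi:\Xi\le\mu_1|\Xi|^2$, or let $m=d$ and assume \eqref{H}. Let $u^\e$ solve
$-\dive(A^\e\nabla u^\e)=f$ in the bounded connected Lipschitz domain $\Omega$, with $u^\e=g$ on
$\partial\Omega$, and let $u$ be the homogenized solution. Then, with $C$ depending also on $m$,
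\[
\|u^\e-u\|_{L^q(\Omega)}\le C\e\big(\|f\|_{L^{q'}(\Omega)}+\|g\|_{H^1(\partial\Omega)}\big).
\]
\end{theorem}

Let us compare these statements with earlier work. For elliptic equations and systems in smooth
domains, the rate $O(\e)$ in $L^2$ with bounded measurable coefficients is due to Griso \cite{Gr}
and Suslina \cite{Su}. Gu \cite{Gu} obtained it for the Stokes system in $C^{1,1}$ domains, in the
form $\|u^\e-u\|_{L^2}\le C\e\|u\|_{H^2}$; unlike us, he does not need $A$ to be symmetric. In a
Lipschitz domain, however, $u$ need not be in $H^2$, even for smooth data. For symmetric elliptic
systems with H\"older coefficients, Kenig, Lin and Shen \cite{KLS} proved that, for every $a>1/2$,
\[
\|u^\e-u\|_{L^2(\Omega)}\le C_a\,\e|\ln\e|^{a}\big(\|f\|_{L^2(\Omega)}+\|g\|_{H^1(\partial\Omega)}\big).
\]
They left open whether the logarithm is necessary, even for $f=0$ in smooth domains.
Theorem~\ref{thm3} shows that it is not. Shen \cite{Sh} obtained the rate $O(\e)$ in $L^q$ in
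Lipschitz domains, but with $\|u\|_{H^2}$ on the right hand side.

The result closest to Theorem~\ref{thm1}, and the best that we know of for the Stokes system in
Lipschitz domains, is that of Xu \cite[Theorem 1.1]{Xu}. For symmetric $A$ it gives
\[
\|u^\e-u\|_{L^2(\Omega)}\le C\e\ln(\mathrm{diam}\,\Omega/\e)
\big(\|f\|_{L^2(\Omega)}+\|\kappa\|_{H^1(\Omega)}+\|g\|_{H^1(\partial\Omega)}\big),
\]
and it gives the rate $O(\e)$ in $L^q$ under the additional assumption $u\in H^2(\Omega)$.
Theorem~\ref{thm1} removes both the logarithm and this assumption. It also allows rougher $f$ and
$\kappa$, and it provides the rate $O(\e)$ for the pressure in a weak norm.

The frame of our proof is the usual one: a smoothed corrector \cite{ZP}, cut off near the boundary
\cite{Sh,Xu}, flux potentials \cite{Gu,Xu}, and duality \cite{Gr,Su}. As in the spectral approach of
Birman and Suslina \cite{BS}, we smooth by keeping only momenta in the first Brillouin zone, so
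that periodic factors average exactly. What is left is then a form with constant coefficients, of
the type $\e\int\nabla^2u\,\nabla\tilde u$, where $\tilde u$ is a dual solution. Each dyadic range of
momenta between $1$ and $1/\e$ may contribute $O(\e)$ to it. The new point is that these
contributions cancel. Indeed, after extension by zero, $(\nabla u,p)$ is the potential of a source
which has an $L^2$ density on $\partial\Omega$. In terms of the sources, the form has an \emph{odd}
kernel of degree $1-d$, and the theorem of Coifman, McIntosh and Meyer \cite{CMM} applies. This
cancellation is akin to Dahlberg's bilinear estimate for harmonic functions \cite{Da}.

To obtain the $L^2$ density we have to control the pressure near $\partial\Omega$. For isotropic
viscosity this is contained in the work of Fabes, Kenig and Verchota \cite{FKV}, which uses the
harmonicity of the pressure. The tensor $A^*$ is in general anisotropic, so we give a direct proof.
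It combines translations along the direction of a Lipschitz graph, as in Savar\'e \cite{Sa}, with a
Rellich identity for a vertical primitive of the solution, a device used by Pipher and Verchota
\cite{PV} for higher order equations.

The paper is arranged as follows. Section~\ref{sec2} introduces the smoothing operator.
Section~\ref{sec3} bounds the homogenized flow in thin layers along the boundary. In
Section~\ref{sec4} this flow is recovered from its sources and the cancellation is established.
Theorems~\ref{thm1} and~\ref{thm3} are proved in Section~\ref{sec5}, and Theorem~\ref{thm2} in
Section~\ref{sec6}.

\section{Waves of low momentum}\label{sec2}

We write $\widehat\omega(\xi)=\int\omega(x)e^{-ix\cdot\xi}dx$. Fix a real even Schwartz function $h$
such that $0\le\widehat h\le1$, $\widehat h=1$ for $|\xi|\le\frac12$, and $\widehat h=0$ for
$|\xi|\ge1$. We set
\[
S\omega=h_\e*\omega,\qquad h_\e(x)=\e^{-d}h(x/\e).
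\]
Thus $S\omega$ is smooth and contains only momenta $|\xi|\le1/\e$.

\begin{proposition}\label{propS}
\begin{enumerate}
\item[(i)] Let $1\le r<\infty$, $b\in L^r(\T^d)$, $\omega\in L^r(\R^d)$, and let $E\subset\R^d$ be
measurable and not empty. Then
\[
\int_E|b^\e S\omega|^r\,dx\le C_r\|b\|_{L^r(Y)}^r\int_{\R^d}
\frac{|\omega(y)|^r}{(1+\dist(y,E)/\e)^2}\,dy .
\]
\item[(ii)] Let $b\in L^1(\T^d)$, and let $\omega_1,\omega_2\in L^2(\R^d)$ have Fourier transforms
supported in $\{|\xi|\le1/\e\}$. Then $b^\e\omega_1\omega_2$ is integrable and
\begin{equation}\label{exact}
\int_{\R^d}b^\e\omega_1\omega_2\,dx=\langle b\rangle\int_{\R^d}\omega_1\omega_2\,dx .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) H\"older's inequality gives $|S\omega|^r\le C_r|h_\e|*|\omega|^r$. For $x\in E$,
\[
|h_\e(x-y)|\le C\e^{-d}(1+\dist(y,E)/\e)^{-2}(1+|x-y|/\e)^{-d-1}.
\]
Summing over the cells, we find
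$\e^{-d}\int|b^\e(x)|^r(1+|x-y|/\e)^{-d-1}dx\le C\|b\|^r_{L^r(Y)}$ for all $y$. The claim follows
from Tonelli's theorem.

(ii) The function $\omega=\omega_1\omega_2$ is integrable, and $\widehat\omega$ vanishes for
$|\xi|>2/\e$. The Fourier coefficients of its periodization
$\e^d\sum_{n\in\mathbb Z^d}\omega(x+\e n)$ are the numbers $\widehat\omega(2\pi n/\e)$, which vanish
for $n\neq0$. Hence the periodization equals $\int\omega$ a.e. Multiplying by $b^\e$ and averaging over
$\e Y$ gives \eqref{exact}. This is legitimate, because the same computation with $|b|$ and
$|\omega_j|^2$ shows that $|b^\e||\omega_j|^2$ is integrable for $j=1,2$.
\end{proof}

\section{The homogenized flow near the boundary}\label{sec3}

Let $\delta(x)=\dist(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:\delta(x)<t\}$. The exponent $q'$
is the one for which functions of $W^{1,q'}$ have traces in $L^2$ on Lipschitz graphs. Applying this
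on the translates of the graphs which describe $\partial\Omega$, we get the standard inequality
\begin{equation}\label{trace}
\|\varphi\|_{L^2(\partial\Omega)}+\sup_{t>0}t^{-1/2}\|\varphi\|_{L^2(\Omega_t)}
\le C\|\varphi\|_{W^{1,q'}(\Omega)} .
\end{equation}

It is convenient to regard \eqref{S0} as a first order system for $(\nabla u,p)$. For a pair
$W=(w,p)$, made of a matrix field and a scalar field, we put
\[
\cL(\partial)W=\Big(-\dive(A^*w)+\nabla p,\ \
(\partial_\beta w_{k\alpha}-\partial_\alpha w_{k\beta})_{k,\alpha,\beta},\ \ \nabla\tr w\Big).
\]
Then $\cL(\partial)(\nabla u,p)=(f,0,\nabla\kappa)$ in $\Omega$. We denote by $\cL(\xi)$ the real
matrix obtained by replacing $\partial_\alpha$ with $\xi_\alpha$.

\begin{proposition}\label{propL}
We have $|\cL(\xi)W|\ge c|\xi||W|$ for all $\xi\in\R^d$ and all constant $W$. If $W\in L^2(\Omega)$
and $\cL(\partial)W=0$ in $\Omega$, then $W$ is smooth in $\Omega$, each of its derivatives is bounded
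on compact subsets by a multiple of $\|W\|_{L^2(\Omega)}$, and
\begin{equation}\label{interior}
\|\delta\nabla W\|_{L^2(\Omega)}\le C\|W\|_{L^2(\Omega)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi\ne0$ and $\cL(\xi)(w,p)=0$, with $(w,p)$ real. The second block gives $w=a\otimes\xi$ for
some vector $a$, and the third gives $a\cdot\xi=0$. Multiplying the first block by $a$, we get
$A^*(a\otimes\xi):(a\otimes\xi)=0$. So $\sym(a\otimes\xi)=0$, whence $a=0$ and then $p=0$. The lower
bound follows by homogeneity and compactness, the set of constant tensors satisfying \eqref{H} being
compact.

Let $\zeta$ be Lipschitz with compact support in $\Omega$. Since
$\cL(\partial)(\zeta W)=\cL(\nabla\zeta)W$, Plancherel's theorem gives
$\|\nabla(\zeta W)\|_{L^2}\le C\||\nabla\zeta|W\|_{L^2}$. Iterating this gives the interior bounds.
Taking $\zeta=(\delta-t)_+$ in $\Omega$ and letting $t\to0$ gives \eqref{interior}.
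\end{proof}

\begin{theorem}\label{thmlayer}
The solution of \eqref{S0} satisfies
\begin{equation}\label{layer}
\int_{\Omega_t}\big(|\nabla u|^2+p^2\big)\,dx\le Ct\Lambda^2\qquad\mbox{for all }t>0 .
\end{equation}
\end{theorem}

\begin{proof}
We divide the proof into four steps.

\medskip\noindent{\bf Step 1. Reductions.}
Regard $\overline\Omega$ as a subset of a large torus, and extend $f$ and $\kappa$ to this torus with
mean zero and comparable norms. By the computation in Proposition~\ref{propL}, the symbol of the
Stokes system with tensor $A^*$ is invertible for $\xi\ne0$. The Mikhlin multiplier theorem therefore
provides a periodic solution $(u_1,p_1)$ with $\|u_1\|_{W^{2,q'}}+\|p_1\|_{W^{1,q'}}\le C\Lambda$. By
\eqref{trace}, it satisfies \eqref{layer} and $\|u_1\|_{H^1(\partial\Omega)}\le C\Lambda$. After
subtracting it, we may assume that $f=0$ and $\kappa=0$, and it is enough to prove \eqref{layer} with
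$\Lambda$ replaced by
\[
M=\|u\|_{H^1(\Omega)}+\|p\|_{L^2(\Omega)}+\|g\|_{H^1(\partial\Omega)} .
\]
We will not use the normalization of $p$. Proposition~\ref{propL} now applies to $(\nabla u,p)$.

Fix a boundary point and move it to the origin. After a rotation of both $x$ and $u$, which preserves
\eqref{H}, the domain coincides with $D_\infty=\{x_d>\phi(x')\}$ inside a cylinder
$\{|x'|<2a,\ |x_d|<2\ell\}$. Here $\phi$ is Lipschitz on $\R^{d-1}$ and $|\phi|\le\ell/4$. For
$0<t<\ell/2$ we put
\[
D=\{|x'|<a,\ \phi(x')<x_d<\ell\},\quad L_t=\{0<x_d-\phi(x')<t\},\quad
\Gamma_t=\{x_d=\phi(x')+t\}.
\]
In $D$ we have $x_d-\phi(x')\le C\delta(x)$. Fix $\eta\in C_c^\infty(\{|x'|<a,\ |x_d|<\ell\})$, equal
to $1$ near the origin. Integrals over $\Gamma_t$ are taken with respect to $dx'$.

\medskip\noindent{\bf Step 2. The velocity gradient controls the pressure.}
In $D$, define the smooth functions
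\[
U(x)=\int_\ell^{x_d}u(x',s)\,ds,\qquad P(x)=\int_\ell^{x_d}p(x',s)\,ds .
\]
The field $f_0=-\dive(A^*\nabla U)+\nabla P$ satisfies $\partial_df_0=0$. Evaluating it at $x_d=\ell$,
we see that it is a linear combination of the components of $\nabla u(x',\ell)$ and $p(x',\ell)$. Thus
$|f_0|+|\nabla f_0|\le CM$ by the interior bounds. Consequently,
\begin{equation}\label{pU}
|p|\le|\nabla P|\le C(|\nabla^2U|+M)\qquad\mbox{in }D .
\end{equation}
Second derivatives of $U$ which involve $x_d$ are first derivatives of $u$. The others are vertical
primitives of second derivatives of $u$. Hardy's inequality
$\int_0^T|\int_t^T\psi|^2dt\le4\int_0^Tt^2\psi^2dt$ on each vertical segment, together with
\eqref{interior}, gives
\begin{equation}\label{hardy}
\|\nabla^2U\|_{L^2(D)}\le CM .
\end{equation}

For $1\le j\le d$, let $V^j=\partial_jU$ and $T^j=A^*\nabla V^j-(\partial_jP)I$. Then
$-\dive T^j=\partial_jf_0$ and $|T^j|\le C(|\nabla^2U|+M)$. Moreover $\partial_dV^j=\partial_ju$ is
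divergence free. Since $A^*$ is symmetric, we have for each fixed $j$ the Rellich identity
\[
\partial_d\big(A^*\nabla V^j:\nabla V^j\big)=2\,T^j:\nabla\partial_ju
=2\dive\big((T^j)^t\partial_ju\big)+2\,\partial_jf_0\cdot\partial_ju .
\]
We multiply it by $\eta^2$ and integrate over the part of $D$ above $\Gamma_t$, where all the functions
are smooth. By \eqref{hardy}, the volume integrals produced by the divergence theorem are at most
$CM^2$. Hence
\[
\sum_j\int_{\Gamma_t}\eta^2A^*\nabla V^j:\nabla V^j
\le C\int_{\Gamma_t}\eta^2(|\nabla^2U|+M)|\nabla u|+CM^2 .
\]
If $s_{kl}$ are the entries of $\sym\nabla U$, then
$\partial_j\partial_lU_k=\partial_js_{kl}+\partial_ls_{kj}-\partial_ks_{jl}$. So \eqref{H} implies the
pointwise bound $\sum_jA^*\nabla V^j:\nabla V^j\ge c|\nabla^2U|^2$. Young's inequality and \eqref{pU}
now give
\[
\int_{\Gamma_t}\eta^2p^2\le C\int_{\Gamma_t}\eta^2|\nabla u|^2+CM^2 .
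\]
Integrating in $t$, we conclude that
\begin{equation}\label{pbyu}
\|\eta p\|^2_{L^2(L_t)}\le C\|\eta\nabla u\|^2_{L^2(L_t)}+CtM^2 .
\end{equation}

\medskip\noindent{\bf Step 3. Estimate of the velocity gradient.}
The function $v=\eta u$, extended by zero to $D_\infty$, satisfies
\[
-\dive(A^*\nabla v)+\nabla(\eta p)=f_1,\qquad \dive v=\kappa_1=u\cdot\nabla\eta\qquad\mbox{in }D_\infty,
\]
with $\|f_1\|_{L^2(D_\infty)}+\|\kappa_1\|_{H^1(D_\infty)}\le CM$. Its trace
$\gamma(x')=(\eta g)(x',\phi(x'))$ satisfies $\|\gamma\|_{H^1(\R^{d-1})}\le CM$. We regard $\gamma$ as
a function of $x$ which does not depend on $x_d$. Define $v_t(x)=v(x-te_d)$ above $\Gamma_t$, and
$v_t=\gamma$ in $L_t$. Then $\varphi=v_t-v\in H^1_0(D_\infty)^d$, and
\begin{align*}
\|\varphi\|_{L^2(D_\infty)}&\le t\|\partial_dv\|_{L^2(D_\infty)}\le CtM,\\
\|\dive\varphi\|_{L^2(D_\infty\setminus L_t)}&\le t\|\partial_d\kappa_1\|_{L^2(D_\infty)}\le CtM,\\
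\|\dive\varphi\|_{L^2(L_t)}&\le\|\dive\gamma\|_{L^2(L_t)}+\|\kappa_1\|_{L^2(L_t)}\le Ct^{1/2}M .
\end{align*}
Let $\mathfrak a(v,\varphi)=\int_{D_\infty}A^*\nabla v:\nabla\varphi$. Since $A^*$ is constant,
$\mathfrak a(v_t,v_t)-\mathfrak a(v,v)=\int_{L_t}A^*\nabla\gamma:\nabla\gamma\le CtM^2$. Using the
symmetry of $\mathfrak a$, and then the equation for $v$, we find
\begin{align*}
\mathfrak a(\varphi,\varphi)&=\mathfrak a(v_t,v_t)-\mathfrak a(v,v)-2\mathfrak a(v,\varphi)\\
&\le CtM^2-2\int_{D_\infty}\big(\eta p\dive\varphi+f_1\cdot\varphi\big)
\le CtM^2+Ct^{1/2}M\|\eta p\|_{L^2(L_t)} .
\end{align*}
By Korn's inequality the same bound holds for $\|\nabla\varphi\|_{L^2}^2$. In $L_t$ we have
$\eta\nabla u=\nabla\gamma-\nabla\varphi-u\otimes\nabla\eta$, and
$\|u\otimes\nabla\eta\|^2_{L^2(L_t)}\le CtM^2$ by \eqref{trace}. Therefore
\begin{equation}\label{ubyp}
\|\eta\nabla u\|^2_{L^2(L_t)}\le CtM^2+Ct^{1/2}M\|\eta p\|_{L^2(L_t)} .
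\end{equation}

\medskip\noindent{\bf Step 4. Conclusion.}
All the norms in \eqref{pbyu} and \eqref{ubyp} are finite. Combining the two inequalities with Young's
inequality, we get $\|\eta\nabla u\|^2_{L^2(L_t)}+\|\eta p\|^2_{L^2(L_t)}\le CtM^2$. Finitely many
neighbourhoods on which $\eta=1$ cover $\partial\Omega$. This proves \eqref{layer} for small $t$. For
the other values of $t$ it follows from the definition of $M$.
\end{proof}

\section{Recovery of the homogenized flow from its sources}\label{sec4}

From now on $w$ and $p$ denote the extensions by zero to $\R^d$ of $\nabla u$ and of the homogenized
pressure, and $W=(w,p)$. We use the Lipschitz cut-off functions
\[
\theta_t=\min\{1,(\delta/t-1)_+\}\ \mbox{ in }\Omega,\qquad \theta_t=0\ \mbox{ outside }\Omega .
\]
They have compact support in $\Omega$ and satisfy $|\nabla\theta_t|\le1/t$. Moreover $\theta_t=1$
outside the closed set $E_t=\R^d\setminus\{x\in\Omega:\delta(x)>2t\}$.

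\begin{proposition}\label{propF}
In the sense of distributions on $\R^d$, $\cL(\partial)W$ is a measure
\begin{equation}\label{F}
F=F_1\,dx+F_2\,d\sigma,\qquad\|F_1\|_{L^{q'}(\Omega)}+\|F_2\|_{L^2(\partial\Omega)}\le C\Lambda,
\end{equation}
where $F_1$ vanishes outside $\Omega$. Moreover $\widehat W(\xi)=G(\xi)\widehat F(\xi)$ for $\xi\neq0$.
The matrix $G$ depends only on $A^*$, and it is smooth away from $0$, odd, and homogeneous of
degree $-1$.
\end{proposition}

\begin{proof}
Let $F_1=(f,0,\nabla\kappa)$ in $\Omega$. We have
$\cL(\partial)(\theta_tW)=\theta_tF_1+\cL(\nabla\theta_t)W$. Letting $t\to0$ and using \eqref{layer},
we find for every test function $\varphi$ on $\R^d$
\[
|\langle\cL(\partial)W-F_1,\varphi\rangle|\le\limsup_{t\to0}\frac Ct
\|W\|_{L^2(\Omega_{2t})}\|\varphi\|_{L^2(\Omega_{2t})}\le C\Lambda\|\varphi\|_{L^2(\partial\Omega)} .
\]
The Riesz representation theorem gives $F_2$. By Proposition~\ref{propL} we can take
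$G(\xi)=-i\big(\cL(\xi)^t\cL(\xi)\big)^{-1}\cL(\xi)^t$.
\end{proof}

We recall two standard facts from \cite{St}. First, a symbol which is smooth away from $0$ and
homogeneous of degree $-1$ is the Fourier transform of a kernel which is smooth away from $0$ and
homogeneous of degree $1-d$. The kernel is odd if the symbol is. Second, if $\mathcal I$ denotes
convolution with $|x|^{1-d}$, then
$\|\mathcal I\varphi\|_{L^q(\R^d)}+\|\nabla\mathcal I\varphi\|_{L^{q'}(\R^d)}\le C\|\varphi\|_{L^{q'}(\R^d)}$.
Together with \eqref{trace} this gives
$\|\mathcal I\varphi\|_{L^2(\partial\Omega)}\le C\|\varphi\|_{L^{q'}(\R^d)}$. By duality, the measure
\eqref{F} satisfies
\begin{equation}\label{IF}
\big\|\mathcal I|F|\big\|_{L^q(\R^d)}\le C\Lambda .
\end{equation}

\begin{proposition}\label{propW}
For every $b\in L^2(\T^d)$ we have
\begin{align}
\|W\|_{L^q(\R^d)}&\le C\Lambda,\label{Wq}\\
\|W-SW\|_{L^2(\R^d)}+\e\|\nabla SW\|_{L^2(\R^d)}&\le C\e^{1/2}\Lambda,\label{Whalf}\\
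\|b^\e SW\|_{L^2(E_\e)}&\le C\e^{1/2}\|b\|_{L^2(Y)}\Lambda.\label{Wlayer}
\end{align}
\end{proposition}

\begin{proof}
By Proposition~\ref{propF}, $|W|\le C\,\mathcal I|F|$. So \eqref{Wq} follows from \eqref{IF}.

The Gagliardo--Nirenberg and trace inequalities give
\[
\|\varphi\|^2_{L^q(\Omega)}+\|\varphi\|^2_{L^2(\partial\Omega)}\le
C\|\varphi\|_{L^2(\R^d)}\|\varphi\|_{H^1(\R^d)} .
\]
For $\lambda\ge1$, we take $\widehat\varphi={\bf 1}_{\{|\xi|\le\lambda\}}\widehat F$. Then
$\|\varphi\|_{L^2}^2=\int\overline\varphi\cdot dF\le C\Lambda\lambda^{1/2}\|\varphi\|_{L^2}$, that is,
\[
\int_{|\xi|\le\lambda}|\widehat F|^2\,d\xi\le C\lambda\Lambda^2 .
\]
Since $|\widehat W|\le C|\widehat F|/|\xi|$, the choice $\lambda=1/\e$ bounds the second term of
\eqref{Whalf}. Summing over the shells $2^{j-1}\le\e|\xi|\le2^j$, $j\ge0$, we also get
$\|W-SW\|_{L^2}^2\le C\sum_j2^{-j}\e\Lambda^2$.

Finally, $\dist(y,E_\e)\ge\delta(y)-2\e$ for $y\in\Omega$. Proposition~\ref{propS}(i) and \eqref{layer}
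thus give
\[
\|b^\e SW\|^2_{L^2(E_\e)}\le C\|b\|^2_{L^2(Y)}\sum_{j\ge0}4^{-j}\|W\|^2_{L^2(\Omega_{2^j\e})}
\le C\e\|b\|^2_{L^2(Y)}\Lambda^2 .\qedhere
\]
\end{proof}

We come to the cancellation. It relies on the following form of the theorem of Coifman, McIntosh and
Meyer \cite{CMM}; see \cite{HMT} for this formulation. \emph{Let $K$ be odd, smooth on
$\R^d\setminus\{0\}$ and homogeneous of degree $1-d$. Then the operators}
\begin{equation}\label{CMM}
\psi\ \longmapsto\ \int_{\{y\in\partial\Omega\,:\,|x-y|>\e\}}K(x-y)\psi(y)\,d\sigma(y)
\end{equation}
\emph{are bounded on $L^2(\partial\Omega)$, uniformly in $\e>0$. The bound depends only on the
Lipschitz domain $\Omega$ and on finitely many derivatives of $K$ on the unit sphere.}

\begin{theorem}\label{thmcancel}
Let $W$ and $\tilde W$ correspond to two solutions of \eqref{S0}, with data of sizes $\Lambda$ and
$\tilde\Lambda$. Then, for all components $i,j$ and all $\alpha$,
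\begin{equation}\label{cancel}
\Big|\int_{\R^d}(\partial_\alpha SW_i)\,(S\tilde W_j)\,dx\Big|\le C\Lambda\tilde\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
Let $F,\tilde F$ be the two sources. By Plancherel's theorem and Proposition~\ref{propF}, the integral
is a finite sum, over the components $k,l$ of the sources, of terms
\begin{equation}\label{kernel}
\iint K_\e(x-y)\,dF_k(y)\,d\tilde F_l(x),\qquad K_\e=K*h_\e*h_\e,
\end{equation}
where $\widehat K(\xi)=\sqrt{-1}\,\xi_\alpha G_{ik}(\xi)G_{jl}(-\xi)$. This symbol is a product of three
odd factors, and it is homogeneous of degree $-1$. So $K$ is an odd smooth kernel of degree $1-d$. We
claim that
\begin{equation}\label{Ke}
\big|K_\e(x)-K(x){\bf 1}_{\{|x|>\e\}}\big|\le\frac{C\e}{(\e+|x|)^d} .
\end{equation}
By scaling we may take $\e=1$. The function $h*h$ is in the Schwartz class and has integral $1$, so
$K_1$ is bounded. For $|x|\ge2$ we write
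\[
K_1(x)-K(x)=\int\big(K(x-y)-K(x)\big)(h*h)(y)\,dy .
\]
The region $|y|\le|x|/2$ contributes $O(|x|^{-d})$ by the mean value theorem. The complementary region
contributes a rapidly decreasing function of $x$, because $K$ is locally integrable and bounded at
infinity. This proves \eqref{Ke}.

In particular $|K_\e(x)|\le C|x|^{1-d}$. We split each source in \eqref{kernel} into its volume part
and its surface part. The terms which contain at least one volume part are bounded by
$C\Lambda\tilde\Lambda$, by \eqref{IF} and H\"older's inequality. There remains the term with two
surface parts. Since $\sigma(\partial\Omega\cap B(x,t))\le Ct^{d-1}$, we have
\[
\sup_x\int_{\partial\Omega}\frac{\e\,d\sigma(y)}{(\e+|x-y|)^d}\le C .
\]
By Schur's test and \eqref{Ke}, the operator with kernel $K_\e(x-y)$ differs from \eqref{CMM} by an
operator of norm at most $C$ on $L^2(\partial\Omega)$. So this last term is also bounded by
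$C\Lambda\tilde\Lambda$.
\end{proof}

\begin{remark}
If absolute values are inserted in \eqref{kernel}, the surface term is bounded only by
$C(1+|\ln\e|)\Lambda\tilde\Lambda$. Theorem~\ref{thmcancel} is thus the place where the logarithm is
removed.
\end{remark}

\section{Homogenization result}\label{sec5}

We now prove Theorem~\ref{thm1}. Along with the data $(f,\kappa,g)$, we consider dual data
$(\tilde f,\tilde\kappa,0)$, where $\tilde f\in L^{q'}(\Omega)^d$, $\tilde\kappa\in W^{1,q'}(\Omega)$
and $\int_\Omega\tilde\kappa=0$. Every object built from the dual data carries a tilde. By linearity we
may assume that $\Lambda\le1$ and $\tilde\Lambda\le1$. Our goal is the bound
\begin{equation}\label{goal}
\Big|\int_\Omega\big(\tilde f\cdot(u^\e-u)-\tilde\kappa\,(p^\e-p)\big)\,dx\Big|\le C\e .
\end{equation}
We write $\theta=\theta_\e$ and $E=E_\e$. Integrals and norms are over $\R^d$ unless stated otherwise.

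\paragraph{Step 1. Correctors.}
Define $J(y)$ by
\begin{equation}\label{J}
J\Xi=AN\Xi-(\Pi\Xi)I-A^*\Xi .
\end{equation}
By \eqref{cell} and \eqref{Astar}, $J\Xi$ has mean zero and is divergence free. Let $\Delta^{-1}$ be the
inverse of the Laplacian on periodic functions with mean zero, and set
\[
\Phi=\nabla\Delta^{-1}\Pi,\qquad
\Psi_{k\alpha\beta}=\partial_\beta\Delta^{-1}J_{k\alpha}-\partial_\alpha\Delta^{-1}J_{k\beta} .
\]
Like $\chi$, these are linear maps acting on $\Xi$, and they are bounded in $H^1(\T^d)$. They satisfy
$\dive\Phi=\Pi$, $\partial_\beta\Psi_{k\alpha\beta}=J_{k\alpha}$ and
$\Psi_{k\alpha\beta}=-\Psi_{k\beta\alpha}$. We introduce the following fields, all with compact support
in $\Omega$:
\[
z=\e\theta\chi^\e Sw,\qquad Z=\e\theta\Phi^\e Sw,\qquad\rho=\dive Z,\qquad
\tau_{k\alpha}=\e\,\partial_\beta\big(\theta\Psi^\e_{k\alpha\beta}Sw\big).
\]
Here $z,Z\in H^1_0(\Omega)^d$, while $\rho$ and $\tau$ are in $L^2$. We have $\int\rho=0$, and
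$\dive\tau=0$ by antisymmetry. Since $H^1(\T^d)\subset L^q(\T^d)$, Proposition~\ref{propS}(i) and
\eqref{Wq} give
\begin{equation}\label{zq}
\|z\|_{L^q}+\|Z\|_{L^q}\le C\e .
\end{equation}

\paragraph{Step 2. Remainders.}
We call \emph{remainder} a field each of whose components is a sum of at most $C$ terms of the
following two kinds:
\begin{enumerate}
\item[(a)] $\e\,b_0^\e\,\partial_\alpha SW_i$, where $b_0$ is periodic and $\|b_0\|_{L^2(Y)}\le C$;
\item[(b)] a function which vanishes outside $E$ and has $L^2$ norm at most $C\e^{1/2}$.
\end{enumerate}
The sign $\simeq$ means equality up to a remainder. The product of a remainder with $A^\e$ or $A^*$ is
again a remainder. By \eqref{exact} and \eqref{Whalf}, every remainder $e$ satisfies
\begin{equation}\label{rem1}
\|e\|_{L^2}\le C\e^{1/2}.
\end{equation}
We claim that, if $b$ is periodic with $\|b\|_{L^2(Y)}\le C$, then for all $j$
\begin{equation}\label{rem2}
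\Big|\int e\,b^\e S\tilde W_j\Big|+\Big|\int e\,\tilde W_j\Big|\le C\e .
\end{equation}
Consider the first integral. For a term of kind (a), it equals
$\e\langle b_0b\rangle\int(\partial_\alpha SW_i)(S\tilde W_j)$ by \eqref{exact}, and
Theorem~\ref{thmcancel} applies. For a term of kind (b), we use the Cauchy--Schwarz inequality on $E$
and \eqref{Wlayer}. For the second integral we write $\tilde W=S\tilde W+(\tilde W-S\tilde W)$. The first
part is the case $b=1$, and the second is handled by \eqref{rem1} and \eqref{Whalf}. This proves
\eqref{rem2}. Of course, \eqref{rem1} and \eqref{rem2} remain true when the roles of $W$ and $\tilde W$
are exchanged.

If $\|b\|_{H^1(Y)}\le C$, Leibniz's rule gives
\begin{align*}
\e\,\partial_\alpha(\theta b^\e SW_i)={}&(\partial_\alpha b)^\e SW_i+\e\,b^\e\partial_\alpha SW_i\\
&+\Big\{(\theta-1)\big[(\partial_\alpha b)^\e SW_i+\e\,b^\e\partial_\alpha SW_i\big]
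+\e(\partial_\alpha\theta)\,b^\e SW_i\Big\}.
\end{align*}
The second term is of kind (a). The term in braces is of kind (b), by \eqref{Wlayer} and \eqref{rem1}.
Recalling that $\dive\chi=0$, we obtain
\begin{equation}\label{simeq}
\nabla z\simeq(\nabla\chi)^\e Sw,\qquad\dive z\simeq0,\qquad
\rho\simeq\Pi^\e Sw,\qquad\tau\simeq J^\e Sw .
\end{equation}

\paragraph{Step 3. Energy estimate.}
Let $U^\e=u^\e-u-z\in H^1_0(\Omega)^d$ and $P^\e=p^\e-p-\rho$, which has mean zero in $\Omega$. Since
$\dive\tau=0$, subtracting \eqref{S0} from \eqref{Se} gives
\begin{equation}\label{UP}
-\dive(A^\e\nabla U^\e)+\nabla P^\e=\dive R,\qquad\dive U^\e=-\dive z\qquad\mbox{in }\Omega,
\end{equation}
where
\[
R=(A^\e-A^*)w+A^\e\nabla z-\rho I-\tau .
\]
The field $R$ vanishes outside $\Omega$. By \eqref{J} we have
$A\nabla\chi\Xi-(\Pi\Xi)I-J\Xi=-(A-A^*)\Xi$. Hence \eqref{simeq} implies
\begin{equation}\label{R}
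R\simeq(A^\e-A^*)(w-Sw).
\end{equation}
In view of \eqref{Whalf} and \eqref{rem1}, and of the energy estimate \eqref{energy} applied to
\eqref{UP}, we get
\begin{equation}\label{half}
\|R\|_{L^2}+\|\dive z\|_{L^2}+\|U^\e\|_{H^1(\Omega)}+\|P^\e\|_{L^2(\Omega)}\le C\e^{1/2}.
\end{equation}
The same holds for the dual problem. We extend $\tilde u^\e$ and $\tilde p^\e$ by zero and use
\eqref{simeq} and \eqref{Whalf} once more. This gives
\begin{equation}\label{dualhalf}
\|\nabla\tilde u^\e-N^\e S\tilde w\|_{L^2}+\|\tilde p^\e-S\tilde p-\Pi^\e S\tilde w\|_{L^2}
\le C\e^{1/2}.
\end{equation}

\paragraph{Step 4. Duality.}
We test \eqref{UP} with $\tilde u^\e\in H^1_0(\Omega)^d$, and the equation for $\tilde u^\e$ with
$U^\e$. Since $A$ is symmetric, the difference of the two identities reads
\[
\int_\Omega\big(\tilde f\cdot U^\e-\tilde\kappa P^\e\big)
=-\int R:\nabla\tilde u^\e+\int\tilde p^\e\dive z .
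\]
By \eqref{half} and \eqref{dualhalf}, the right hand side equals
\[
-\int R:N^\e S\tilde w+\int(S\tilde p+\Pi^\e S\tilde w)\dive z+O(\e).
\]
The second integral is $O(\e)$ by \eqref{rem2}, since $\dive z$ is a remainder. In the first one,
\eqref{R} and \eqref{rem2} allow us to replace $R$ with $(A^\e-A^*)(w-Sw)$. Thus
\begin{equation}\label{T}
\int_\Omega\big(\tilde f\cdot U^\e-\tilde\kappa P^\e\big)=-\mathcal T+O(\e),\qquad
\mathcal T=\int(w-Sw):B^\e S\tilde w,
\end{equation}
where $B=(A-A^*)N$.

\paragraph{Step 5. Estimate of $\mathcal T$.}
The Cauchy--Schwarz inequality would only give $\mathcal T=O(\e^{1/2})$, so we use the equations
satisfied by $u$. Since $\langle B\rangle=\langle AN\rangle-A^*=0$, formula \eqref{exact} shows that
$\int Sw:B^\e S\tilde w=0$. Next, \eqref{J} gives $B\Xi=J\Xi+(\Pi\Xi)I-A^*\nabla\chi\Xi$. By
\eqref{simeq} for the dual problem, $B^\e S\tilde w$ differs from
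$\tilde\tau+\tilde\rho I-A^*\nabla\tilde z$ by a remainder attached to $\tilde W$. Therefore, by
\eqref{rem2} with the roles exchanged,
\[
\mathcal T=\int_\Omega\nabla u:\tilde\tau+\int_\Omega\kappa\,\tilde\rho
-\int_\Omega A^*\nabla u:\nabla\tilde z+O(\e).
\]
The first integral vanishes, because $\tilde\tau$ is divergence free and has compact support in
$\Omega$. The second one equals $-\int_\Omega\nabla\kappa\cdot\tilde Z$, which is $O(\e)$ by \eqref{zq}.
For the third one, we test \eqref{S0} with $\tilde z$:
\[
\int_\Omega A^*\nabla u:\nabla\tilde z=\int_\Omega f\cdot\tilde z+\int p\dive\tilde z .
\]
The first term on the right is $O(\e)$ by \eqref{zq}. So is the second by \eqref{rem2}, since
$\dive\tilde z$ is a remainder and $p$ is a component of $W$. Hence $|\mathcal T|\le C\e$.

\paragraph{Step 6. Conclusion.}
By \eqref{zq},
\[
\Big|\int_\Omega(\tilde f\cdot z-\tilde\kappa\rho)\Big|
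=\Big|\int_\Omega(\tilde f\cdot z+\nabla\tilde\kappa\cdot Z)\Big|\le C\e .
\]
Adding this to \eqref{T}, we obtain \eqref{goal}. The choice $\tilde\kappa=0$ gives the estimate of the
velocity in \eqref{main}. The choice $\tilde f=0$ gives the estimate of the pressure; the restriction
$\int_\Omega\tilde\kappa=0$ is harmless, because $p^\e-p$ has mean zero. Theorem~\ref{thm1} is proved.
\hfill$\square$

\paragraph{Case of systems without constraint.}
To prove Theorem~\ref{thm3}, we take $W=w$, the extension of $\nabla u$ by zero, and we keep only the
first two blocks of $\cL$, without the pressure. The symbol is still injective: the second block gives
$w=a\otimes\xi$, and the first gives $A^*(a\otimes\xi):(a\otimes\xi)=0$, so that $a=0$. In the proof of
Theorem~\ref{thmlayer}, Step 2 is not needed, since Step 3 gives \eqref{ubyp} without its last term.
Section~\ref{sec4} uses only \eqref{layer} and the injectivity of the symbol, so it is unchanged.

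In the present section we set $\Pi$, $\Phi$, $Z$, $\rho$ and all the pressures equal to zero, and we
omit $\kappa$ and $\tilde\kappa$. Then $J=AN-A^*$ still has mean zero and is divergence free. The
relation $\dive z\simeq0$ no longer holds. But it was used only in the divergence condition of
\eqref{UP} and against the pressures in Steps 4 and 5, and these terms are now absent. The rest of
Steps 1 to 6 gives $|\int_\Omega\tilde f\cdot(u^\e-u)|\le C\e$, which is the assertion.
\hfill$\square$

\section{Optimality of the estimate}\label{sec6}

This section contains the proof of Theorem~\ref{thm2}. For $n\in\mathbb Z^d\setminus\{0\}$, let
$\chi_n=\int_Y\chi(y)e^{-2\pi in\cdot y}dy$. The error is bounded from below by each of these Fourier
modes.

\begin{proposition}\label{proplow}
Under the assumptions of Theorem~\ref{thm1}, for all $n\ne0$ and $1\le r\le\infty$,
\[
\liminf_{\e\to0}\e^{-1}\|u^\e-u\|_{L^r(\Omega)}\ge\|\chi_n\nabla u\|_{L^r(\Omega)} .
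\]
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega;\mathbb C^d)$ and
$\varphi_\e(x)=\varphi(x)e^{-2\pi in\cdot x/\e}$. We have $u^\e-u=z+U^\e$. One integration by parts in
the direction $n$, together with \eqref{half}, gives
\[
\e^{-1}\Big|\int U^\e\cdot\varphi_\e\Big|\le C_\varphi\|U^\e\|_{H^1(\Omega)}\longrightarrow0 .
\]
For small $\e$ we have $\theta=1$ on the support of $\varphi$. Moreover $Sw\to w$ strongly in $L^2$, and
$\chi^\e e^{-2\pi in\cdot x/\e}\rightharpoonup\chi_n$ weakly in $L^2(\Omega)$. Hence
\[
\e^{-1}\int_\Omega(u^\e-u)\cdot\varphi_\e\longrightarrow\int_\Omega(\chi_n\nabla u)\cdot\varphi .
\]
We apply H\"older's inequality and take the supremum over $\varphi$ in the unit ball of $L^{r'}(\Omega)$.
\end{proof}

\begin{proposition}\label{propnd}
Let $A$ be one of the tensors \eqref{models}, with $\mu$ not a.e.\ constant. If $u\in H^1(\R^d)^d$ is
divergence free and $\chi_n\nabla u=0$ a.e.\ for all $n\neq0$, then $u=0$.
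\end{proposition}

\begin{proof}
Choose $n_0\ne0$ such that the corresponding Fourier coefficient of $\mu$ is not zero, and let
$e=n_0/|n_0|$. Put $\beta=0$ for the first model and $\beta=1$ for the second. For a.e.\ $x$, the matrix
$\Xi=\nabla u(x)$ satisfies $\chi\Xi\equiv0$. Then \eqref{cell} says that $(\Xi+\beta\Xi^t)\nabla\mu$ is
the gradient of a periodic function. Looking at the mode $n_0$, we see that $(\Xi+\beta\Xi^t)e$ is
parallel to $e$.

We now take the Fourier transform in $x$. Write $\xi=te+\xi_\perp$ and $\widehat u=ae+v$, with
$\xi_\perp$ and $v$ orthogonal to $e$. The condition just found and the condition $\dive u=0$ become
\[
tv+\beta a\,\xi_\perp=0,\qquad ta+v\cdot\xi_\perp=0 .
\]
It follows that $(t^2-\beta|\xi_\perp|^2)a=0$. So $a=0$ a.e., and then $v=0$ a.e.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm2}.}
(i) If $f$ is not a gradient, then $u\ne0$. The extension of $u$ by zero is a divergence free field in
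$H^1(\R^d)^d$. It remains to apply Propositions~\ref{propnd} and~\ref{proplow}, the latter with $r=1$.

(ii) Fix $x_0\in\Omega$ and a divergence free field $v\in C_c^\infty(\R^d)^d$, $v\neq0$. By
Proposition~\ref{propnd}, $\chi_n\nabla v\not\equiv0$ for some $n$. For large $\lambda$, the field
$u(x)=v(\lambda(x-x_0))$ has compact support in $\Omega$. It solves \eqref{S0} with $p=0$ and
$f=-\dive(A^*\nabla u)$. The assumed estimate and Proposition~\ref{proplow} give
\[
\lambda^{1-d/r}\|\chi_n\nabla v\|_{L^r}\le C_0\lambda^{2-d/s}\|\dive(A^*\nabla v)\|_{L^s} .
\]
Letting $\lambda\to\infty$, we obtain $\frac1s-\frac1r\le\frac1d$.
\hfill$\square$

\end{document}
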